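\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\E}{\mathrm{E}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\mx}{\mathcal{X}}
\newcommand{\mk}{\mathcal{K}}
\newcommand{\mh}{\mathcal{H}}
\newcommand{\mj}{\mathcal{J}}
\newcommand{\mm}{\mathcal{M}}
\newcommand{\mn}{\mathcal{N}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\real}{\mathbb{R}}

\begin{document}

\title{Exact Emulation of Computer Models Given Arbitrary Configurations of Known Boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Many computer models can be solved cheaply on certain boundaries of their input space. For emulators with a product correlation structure, Jackson and Vernon showed how to incorporate such boundaries analytically when each pair is intersecting or parallel, and proposed that this condition is also necessary. We remove the condition, giving the adjusted expectation and covariance in closed form for every finite set of axis-aligned boundaries of any dimensions. With $h$ boundaries, a prediction needs at most $\lfloor \mathrm{e}\,h!\rfloor-1$ boundary evaluations, and we prove that this bound is optimal for every $h$. We then allow arbitrary orientations, under the Gaussian correlation function. For any number of hyperplanes, any number of lines, or two boundaries of any dimensions, finitely many evaluations suffice at every input if a rotation aligns the boundaries with the axes, and otherwise they suffice at almost no input.
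\end{abstract}

\section{Introduction}

An emulator is a fast statistical approximation to an expensive computer model, supplying both a prediction and a measure of its uncertainty \cite{SWMW}. Often the model simplifies when some inputs take special values, so that its output is effectively known on a lower-dimensional boundary of the input space. One way to use this knowledge is to construct a prior that respects it \cite{Tan,DMW19,Dalton,DMW25}. Another is to keep the prior and update it by the boundary. This update exists for very general sets \cite{GB,BKN}, but it is an infinite-dimensional projection and usually has to be approximated.

Vernon, Jackson and Cumming \cite{VJC}, building on a sufficiency argument from \cite{KO}, showed that under a product correlation structure the update by one axis-aligned hyperplane, or by two that are perpendicular or parallel, can be carried out analytically. Jackson and Vernon \cite{JV} extended this to boundaries of differing dimension. Their two theorems treat boundaries that share a common point, and boundaries forming a nested parallel sequence. They also state a proposition: an analytic update by a further boundary is available if and only if it meets, or is parallel to, each earlier one. Two skew lines in three dimensions already fail this test, and \cite{JV} raises the problem of which boundaries to discard in such cases. We know of no later result that enlarges their class.

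In this article we show that nothing need be discarded. The condition of \cite{JV} comes from a method that adds one boundary at a time through a single projected point, and it is not necessary for an analytic update. Theorem~\ref{thm:main} gives one formula for all axis-aligned configurations, and Theorem~\ref{thm:opt} shows that its worst-case number of boundary evaluations is the least possible. Theorem~\ref{thm:obl} shows that a real obstruction does arise when boundaries are oblique to one another.

The remainder of the article proceeds as follows. Section~\ref{sec:prelim} sets up the emulator and recalls the parallel case. Section~\ref{sec:main} treats arbitrary axis-aligned configurations and gives an example. Section~\ref{sec:obl} treats oblique boundaries, and Section~\ref{sec:conc} concludes. The main proofs are in the appendices.

\section{Known Boundaries as Projections}\label{sec:prelim}

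\subsection{Emulation of Computer Models}

Let $f(x)$ be a computer model on $\mx=\prod_{j\in P}\mx_j$, where $P=\{1,\dots,p\}$. We allow any prior expectation, and assume that
\begin{equation}\label{eq:prod}
\Cov[f(x),f(x')]=\sigma^2 r(x,x'),\qquad r(x,x')=\prod_{j\in P}r_j(x_j,x_j'),
\end{equation}
where $\sigma>0$ and each $r_j$ is a symmetric positive semi-definite kernel with $r_j(t,t)=1$. The sets $\mx_j$ are arbitrary, and stationarity is not required. For $J\subseteq P$ we write $r_J(x,x')=\prod_{j\in J}r_j(x_j,x_j')$, with $r_\emptyset=1$. This makes sense for any arguments whose $J$ components are specified.

Put $\Delta f(x)=f(x)-\E[f(x)]$ and $\phi_x=\Delta f(x)/\sigma$. Let $\mh$ be the Hilbert space generated by the $\phi_x$, with $\langle\phi_x,\phi_{x'}\rangle=r(x,x')$. By \eqref{eq:prod}, it is the tensor product of the corresponding spaces for the $r_j$. For $\mathcal S\subseteq\mx$, let $\mh(\mathcal S)$ be the closed span of $\{\phi_y:y\in\mathcal S\}$, and let $\Pi_{\mathcal S}$ be the orthogonal projection onto it. The Bayes linear adjustment \cite{GW} by all the outputs on $\mathcal S$ is
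\begin{equation}\label{eq:BL}
\E_{\mathcal S}[f(x)]=\E[f(x)]+\sigma\,\Pi_{\mathcal S}\phi_x,\qquad
\Cov_{\mathcal S}[f(x),f(x')]=\sigma^2\langle(\Id-\Pi_{\mathcal S})\phi_x,\phi_{x'}\rangle .
\end{equation}
If $f$ is a Gaussian process, these are its posterior mean and covariance.

\subsection{Parallel Known Boundaries}

For $\alpha\in\mx_J=\prod_{j\in J}\mx_j$, let $x^\alpha$ denote $x$ with its $J$ components replaced by $\alpha$. The following is a matrix form of the parallel update of \cite{VJC,JV}. The superscript $+$ denotes the Moore--Penrose inverse.

\begin{lemma}\label{lem:par}
Let $A\subseteq\mx_J$ be finite, $G=(r_J(\alpha,\beta))_{\alpha,\beta\in A}$ and $\br(x)=(r_J(\alpha,x))_{\alpha\in A}$. The projection of $\phi_x$ onto $\mh(\{y:y_J\in A\})$ is $\sum_{\alpha\in A}(G^+\br(x))_\alpha\,\phi_{x^\alpha}$.
\end{lemma}

\begin{proof}
The sum lies in the subspace. Since $G$ is the Gram matrix of the $\phi_{x^\alpha}$, and $\br(x)$ lists their inner products with $\phi_x$, we have $GG^+\br(x)=\br(x)$. If $y_J=\beta\in A$, the inner product of the sum with $\phi_y$ is therefore $(GG^+\br(x))_\beta\,r_{P\setminus J}(x,y)=r(x,y)$.
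\end{proof}

\section{Arbitrary Configurations of Known Boundaries}\label{sec:main}

Suppose that $f$ is known on the boundaries
\[
\mk_i=\{x\in\mx:x_{J_i}=\alpha^{K_i}\},\qquad \emptyset\ne J_i\subseteq P,\qquad i\in H=\{1,\dots,h\}.
\]
We assume nothing about their relative positions. Let $\Pi_i$ and $\Pi$ be the projections onto $\mh(\mk_i)$ and $\mm=\mh(\bigcup_i\mk_i)$. A subscript $K_H$ denotes adjustment by all the boundaries.

For a non-empty sequence $T=(t_1,\dots,t_\tau)$ in $H$, put $J_T=\bigcup_{t\in T}J_t$. Define $\alpha^T\in\mx_{J_T}$ by $\alpha^T_j=\alpha^{K_t}_j$, where $t$ is the first entry of $T$ with $j\in J_t$. Then $x^{K_T}=x^{\alpha^T}$ is the sequential projection of $x$ onto $\mk_{t_\tau},\dots,\mk_{t_1}$, in that order. It lies on $\mk_{t_1}$, so $f(x^{K_T})$ is known.

\subsection{Two Skew Boundaries}\label{sec:two}

Two boundaries fall outside the class of \cite{JV} when they are disjoint and neither of $J_1,J_2$ contains the other. Put $\rho=r_{J_1\cap J_2}(\alpha^{K_1},\alpha^{K_2})$, and suppose that $|\rho|<1$. The projections $\Pi_1$ and $\Pi_2$ need not commute, but Lemma~\ref{lem:par} gives $(\Pi_1\Pi_2)^2=\rho^2\,\Pi_1\Pi_2$. The classical alternating series for the projection onto a sum of two subspaces \cite{Aron} is therefore geometric.

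To state the result, let $J=J_1\cup J_2$, $k_i=r_{J_i}(\alpha^{K_i},x)$, $u=r_J(\alpha^{(1,2)},x)$ and $v=r_J(\alpha^{(2,1)},x)$. Then
\begin{align}
\E_{K_H}[f(x)]&=\E[f(x)]+k_1\Delta f(x^{K_1})+k_2\Delta f(x^{K_2})\nonumber\\
&\quad-\frac{\rho}{1-\rho^2}\Big\{(v-\rho u)\,\Delta f(x^{K_{(1,2)}})+(u-\rho v)\,\Delta f(x^{K_{(2,1)}})\Big\},\label{eq:E2}\\
\Var_{K_H}[f(x)]&=\sigma^2\Big\{1-k_1^2-k_2^2+\frac{2\rho uv-\rho^2(u^2+v^2)}{1-\rho^2}\Big\}.\label{eq:V2}
\end{align}
These are derived from the general result at the end of Appendix~\ref{app:main}. Both orders of projection appear, and the boundaries enter symmetrically.

\subsection{Multiple Known Boundaries}

Let $\mj$ be the collection of all the sets $J_T$. For $J\in\mj$, define
\[
A_J=\{\alpha^T:J_T=J\},\qquad G_J=\big(r_J(\alpha,\beta)\big)_{\alpha,\beta\in A_J},\qquad \br_J(x)=\big(r_J(\alpha,x)\big)_{\alpha\in A_J}.
\]
Working upwards through $\mj$ by inclusion, define symmetric matrices indexed by $A_J$:
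\begin{equation}\label{eq:C}
C_J=G_J^+B_JG_J^+,\qquad
(B_J)_{\alpha\beta}=r_J(\alpha,\beta)-\sum_{J'\in\mj,\ J'\subsetneq J}r_{J\setminus J'}(\alpha,\beta)\,\br_{J'}(\alpha)^\top C_{J'}\,\br_{J'}(\beta).
\end{equation}
They depend on neither $x$ nor the model output, so they are computed once.

\begin{theorem}\label{thm:main}
For any boundaries $\mk_1,\dots,\mk_h$ as above, and all $x,x'\in\mx$,
\begin{align}
\E_{K_H}[f(x)]&=\E[f(x)]+\sum_{J\in\mj}\ \sum_{\alpha\in A_J}\big(C_J\,\br_J(x)\big)_\alpha\,\Delta f(x^\alpha),\label{eq:E}\\
\Cov_{K_H}[f(x),f(x')]&=\sigma^2\Big\{r(x,x')-\sum_{J\in\mj}r_{P\setminus J}(x,x')\,\br_J(x)^\top C_J\,\br_J(x')\Big\}.\label{eq:Cov}
\end{align}
\end{theorem}

The proof is in Appendix~\ref{app:main}. Its idea is to update by the parallel families $\{y:y_J\in A_J\}$, each of which lies within the known boundaries. If $\Phi_J$ is the projection for such a family, we show that
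\begin{equation}\label{eq:chain}
\Id-\Pi=\Id+\sum_{k\ge1}(-1)^k\sum_{\substack{F_1\subsetneq\dots\subsetneq F_k\\ F_1,\dots,F_k\in\mj}}\Phi_{F_k}\cdots\Phi_{F_1}.
\end{equation}
This is an operator analogue of Hall's chain formula for the M\"obius function \cite{Stanley}.

If the boundaries share a point, each $A_J$ has one element and \eqref{eq:C} reads $\sum_{J'\subseteq J}C_{J'}=1$. Hence $C_J=\sum(-1)^{|T|+1}$, summed over subsets $T\subseteq H$ with $J_T=J$. This recovers the inclusion--exclusion theorem of \cite{JV}, which is a Boolean sum of commuting projections in the sense of Gordon \cite{Gordon}. Their parallel theorem concerns the case in which $\mj$ is totally ordered.

\subsection{The Cost of an Exact Update}

Deleting all but the first occurrence of each index in $T$ does not change $\alpha^T$. Equation~\eqref{eq:E} therefore uses at most
\[
\nu_h=\sum_{\tau=1}^h\frac{h!}{(h-\tau)!}=\lfloor\mathrm{e}\,h!\rfloor-1
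\]
boundary evaluations, whatever the value of $p$. For $h=1,\dots,5$ these numbers are $1,4,15,64,325$. The deletion rule is the defining identity of a left regular band, and $\nu_h$ counts the non-empty words of the free left regular band \cite{Brown}.

If the boundaries fix input $j$ at $n_j$ distinct values, the number of evaluations is also at most $\prod_j(n_j+1)-1$. For fixed $p$ it is thus polynomial in $h$. As a function of $h$ alone, however, $\nu_h$ cannot be improved.

\begin{theorem}\label{thm:opt}
Let $p\ge h(h+1)/2$ and $\mx=\real^p$. Suppose that each $r_j$ is stationary, continuous and strictly positive definite, and tends to zero at infinity. Then there are $h$ axis-aligned boundaries, and a non-empty open set of inputs $x$, for which $\E_{K_H}[f(x)]$ is not an affine function of fewer than $\nu_h$ model outputs, wherever in $\mx$ these are taken.
\end{theorem}

The hypotheses cover the Gaussian and Mat\'ern product correlations. The proof is in Appendix~\ref{app:opt}.

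Even the variance, which needs no model evaluations, is hard to compute in general. Take a graph on the vertex set $P$, and for each edge $\{j,j'\}$ take the boundary $x_j=x_{j'}=0$. Choose $x$ with $r_j(x_j,0)^2=1/2$ for all $j$. Then
\[
\Var_{K_H}[f(x)]=\sigma^2\sum_{T\subseteq H}(-1)^{|T|}2^{-|J_T|}.
\]
By inclusion--exclusion, this is $\sigma^22^{-p}$ times the number of independent sets of the graph. Counting these is \#P-complete \cite{PB}, so exact evaluation in time polynomial in both $h$ and $p$ would imply $\mathrm P=\mathrm{NP}$.

\subsection{Further Evaluations, Derivatives and Multiple Outputs}

A vector $D$ of $n$ ordinary model runs can be added by a sequential Bayes linear update \cite{GW}, with \eqref{eq:E} and \eqref{eq:Cov} serving as the prior. This requires only the inversion of the $n\times n$ matrix $\Var_{K_H}[D]$.

Because the $\mx_j$ are arbitrary sets, Theorem~\ref{thm:main} also covers derivative information, whose compatibility with projection methods is described as unclear in \cite{DMW25}. Suppose that $f$ has the required mean-square derivatives. Adjoin to $\mx_j$ a symbol for the functional $g\mapsto ag(t)+bg'(t)$, scaled to have unit variance under $r_j$. Equation~\eqref{eq:prod} still holds on the enlarged space, and a Neumann or constant-coefficient Robin condition on $x_j=t$ becomes a boundary there. Any mixed derivatives appearing in \eqref{eq:E} are tangential derivatives of the known boundary data.

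Similarly, for standardised multivariate output with separable covariance, the output label can be treated as an extra input, as observed in \cite{JV}. Knowing one output on $x_1=0$ and another on $x_2=0$ then gives a skew pair. By Theorem~\ref{thm:main}, each output may have its own unrestricted set of boundaries.

\subsection{Three-dimensional Example}

Let $r(x,x')=\exp(-|x-x'|^2)$ on $\real^3$, and suppose that $f$ is known on the skew lines $\mk_1:(x_1,x_2)=(0,0)$ and $\mk_2:(x_1,x_3)=(1,0)$. Here $\rho=\mathrm e^{-1}$, and \eqref{eq:E2} uses the four points
\[
(0,0,x_3),\qquad(1,x_2,0),\qquad(0,0,0),\qquad(1,0,0).
\]
The last two are the ends of the common perpendicular. At $x=(\tfrac12,\tfrac12,\tfrac12)$, either line alone leaves a variance of $(1-\mathrm e^{-1})\sigma^2\approx0.632\,\sigma^2$. With both lines, \eqref{eq:V2} gives
\[
\Big(1-2\mathrm e^{-1}+\frac{2\mathrm e^{-5/2}}{1+\mathrm e^{-1}}\Big)\sigma^2\approx0.384\,\sigma^2 .
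\]

\section{Oblique Known Boundaries}\label{sec:obl}

It remains to ask whether axis alignment can be dropped too. We take $\mx=\real^p$ and the Gaussian correlation function, with the inputs scaled so that $r(x,x')=\exp(-|x-x'|^2)$. Angles are measured on this scale. The boundaries $\mk_1,\dots,\mk_h$ are now any distinct proper affine subspaces. Let $\pi_i$ be the Euclidean projection onto $\mk_i$, and let $L_i$ be its linear part. Since $r$ is invariant under rotations, Lemma~\ref{lem:par} gives
\begin{equation}\label{eq:single}
\Pi_i\phi_y=r(y,\pi_iy)\,\phi_{\pi_iy},\qquad r(y,\pi_iy)>0 .
\end{equation}

We say that the update is \emph{finite at $x$} if $\Pi\phi_x$ is a finite linear combination of vectors $\phi_y$ with $y\in\bigcup_i\mk_i$. The points, their number and their weights may depend on $x$ in any way. We call the boundaries \emph{aligned} if the $L_i$ commute pairwise. Commuting symmetric matrices have a common orthonormal eigenbasis, so this means that some rotation makes every boundary axis-aligned. For hyperplanes, or for lines, it means that every two have parallel or perpendicular directions.

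\begin{theorem}\label{thm:obl}
Under the Gaussian correlation function:
\begin{enumerate}
\item[(a)] If the boundaries are aligned, the update is finite at every $x$.
\item[(b)] Suppose that $h=2$, or that all the boundaries are hyperplanes, or that all are lines. If they are not aligned, the update is finite only on a set of Lebesgue measure zero.
\item[(c)] For boundaries of any dimensions, the update by every subset of them is finite at every $x$ if and only if they are aligned.
\end{enumerate}
\end{theorem}

Part (a) is Theorem~\ref{thm:main} in rotated coordinates. The case $h=2$ of (b) is proved in Appendix~\ref{app:two}, and together with (a) it gives (c). With more boundaries, one must rule out the possibility that the extra ones cancel the infinitely many terms generated by an oblique pair.

Let $m\ge1$ be the largest dimension among the boundaries. For $\mk_i$ and $\mk_j$ of dimension $m$, let $c_{ij}\in[0,1]$ be the factor by which $\pi_i$ scales $m$-dimensional volume on $\mk_j$. This is the product of the cosines of their principal angles. Thus $c_{ij}=c_{ji}$, and $c_{ij}=1$ exactly when they are parallel or equal.

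\begin{proposition}\label{prop:top}
If $0<c_{ij}<1$ for two boundaries of the largest dimension, then the update is finite only on a set of measure zero, whatever the other boundaries may be.
\end{proposition}

This is proved in Appendix~\ref{app:top}. For hyperplanes and for lines, $c_{ij}$ is the cosine of the angle between the two, so the rest of (b) follows.

Some restriction in (b) is necessary. Let $\epsilon_1,\dots,\epsilon_4$ be the standard basis of $\real^4$. Take unit vectors $v_1,v_2\in\mathrm{span}(\epsilon_1,\epsilon_2)$ with $0<v_1\cdot v_2<1$, and put
\[
\mk_1=\mathrm{span}(v_1,\epsilon_3),\qquad\mk_2=\mathrm{span}(v_2,\epsilon_4),\qquad\mk_3=\mathrm{span}(\epsilon_1,\epsilon_2).
\]
Here $L_1L_2\neq L_2L_1$, but $L_3$ commutes with both, and $L_1L_2=L_1L_3L_2$. By \eqref{eq:single}, $\Pi_i$ sends $\mathrm e^{|y|^2}\phi_y$ to $\mathrm e^{|L_iy|^2}\phi_{L_iy}$, so the $\Pi_i$ satisfy the same two relations involving the third boundary. Hence $\Pi_3$, $\Pi_1(\Id-\Pi_3)$ and $\Pi_2(\Id-\Pi_3)$ are mutually orthogonal projections whose ranges span $\mm$, and
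\[
\Pi=\Pi_3+(\Pi_1+\Pi_2)(\Id-\Pi_3).
\]
Five evaluations therefore suffice for all three planes, although $\mk_1$ and $\mk_2$ alone admit no finite update at almost every input.

\section{Conclusion}\label{sec:conc}

Under a product correlation structure, every finite set of axis-aligned known boundaries can be incorporated into an emulator analytically, using a number of evaluations that is optimal in the worst case. Cost may still be a reason to select among many boundaries, but their relative position is no obstacle.

For oblique boundaries and Gaussian correlation, we have determined when a finite update exists for hyperplanes, for lines and for pairs, and when one exists for every subset of a given set. We have not classified individual sets of three or more oblique boundaries of general dimensions. The example in Section~\ref{sec:obl} shows that such a classification must allow for one boundary screening the interaction of two others.

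\appendix

\section{Proof for Arbitrary Axis-aligned Boundaries}\label{app:main}

Here we prove Theorem~\ref{thm:main}. For $J\in\mj$, let $\mn_J=\mh(\{y:y_J\in A_J\})$, and let $\Phi_J$ be the projection onto it. A point with $y_{J_T}=\alpha^T$ lies on $\mk_{t_1}$, so $\mn_J\subseteq\mm$. Also $\mh(\mk_i)\subseteq\mn_{J_i}$, so the $\mn_J$ together span a dense subspace of $\mm$. The collection $\mj$ is closed under unions, and
\begin{equation}\label{eq:closure}
\Phi_J\,\mn_{J'}\subseteq\mn_{J\cup J'}\qquad(J,J'\in\mj).
\end{equation}
Indeed, suppose that $y_{J'}=\alpha^U\in A_{J'}$. By Lemma~\ref{lem:par}, $\Phi_J\phi_y$ is a combination of the $\phi_{y^\alpha}$ with $\alpha=\alpha^T\in A_J$. The $J\cup J'$ components of $y^\alpha$ are $\alpha^{TU}$, where $TU$ is the concatenation. Linearity and continuity give \eqref{eq:closure}.

\medskip\noindent\emph{The chain formula.}
Let $Z$ be the right-hand side of \eqref{eq:chain}, regarding $\Id$ as the term of the empty chain. Every $\Phi_J$ vanishes on $\mm^\perp$, so $Z=\Id$ there. It remains to show that $Zu=0$ for $u\in\mn_J$.

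Given a chain $F_1\subsetneq\dots\subsetneq F_k$, let $F_1,\dots,F_l$ be its members that do not contain $J$. Put $F^*=F_l\cup J\in\mj$, with $F_0=\emptyset$. Then $F_l\subsetneq F^*$, and $F^*\subseteq F_{l+1}$ if $l<k$. Remove $F^*$ from the chain if it is present, and insert it otherwise. This leaves $l$ and $F^*$ unchanged, so it pairs off all the chains, and paired chains have opposite signs. By \eqref{eq:closure}, $\Phi_{F_l}\cdots\Phi_{F_1}u\in\mn_{F^*}$, and $\Phi_{F^*}$ fixes this vector. The paired terms therefore cancel, which proves \eqref{eq:chain}.

\medskip\noindent\emph{The coefficients.}
Grouping the chains by their largest member gives
\[
\Pi=\sum_{J\in\mj}Y_J,\qquad Y_J=\Phi_JS_J,\qquad S_J=\Id-\sum_{J'\in\mj,\ J'\subsetneq J}Y_{J'} .
\]
If $J'\subseteq J$, then $\mn_J$ is invariant under the self-adjoint operator $\Phi_{J'}$ by \eqref{eq:closure}. So $\Phi_{J'}$ commutes with $\Phi_J$, and hence $Y_J=\Phi_JS_J\Phi_J$. We prove by induction on $|J|$ that
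\begin{equation}\label{eq:Y}
Y_J\phi_x=\sum_{\alpha\in A_J}\big(C_J\br_J(x)\big)_\alpha\,\phi_{x^\alpha}\qquad\text{for all }x.
\end{equation}
Observe that \eqref{eq:Y} implies
\begin{equation}\label{eq:Yip}
\langle Y_J\phi_x,\phi_{x'}\rangle=r_{P\setminus J}(x,x')\,\br_J(x)^\top C_J\,\br_J(x').
\end{equation}

Assume \eqref{eq:Y} for all $J'\subsetneq J$ in $\mj$. Fix $x$ and $\beta\in A_J$, and put $w=S_J\phi_{x^\beta}$. By \eqref{eq:Yip}, $\langle w,\phi_{x^\gamma}\rangle=(B_J)_{\gamma\beta}$ for $\gamma\in A_J$. Moreover, $w$ is a finite combination of vectors $\phi_y$ for which $y$ agrees with $x$ outside $J$. For such $y$ we have $y^\alpha=x^\alpha$ and $r_J(\gamma,y)=\langle\phi_y,\phi_{x^\gamma}\rangle$. Lemma~\ref{lem:par} therefore gives
\[
\Phi_JS_J\phi_{x^\beta}=\sum_{\alpha,\gamma\in A_J}(G_J^+)_{\alpha\gamma}\langle w,\phi_{x^\gamma}\rangle\,\phi_{x^\alpha}=\sum_{\alpha\in A_J}(G_J^+B_J)_{\alpha\beta}\,\phi_{x^\alpha}.
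\]
Since $\Phi_J\phi_x=\sum_\beta(G_J^+\br_J(x))_\beta\,\phi_{x^\beta}$, we obtain \eqref{eq:Y}. Summing \eqref{eq:Y} and \eqref{eq:Yip} over $J$ and using \eqref{eq:BL} completes the proof. \hfill$\Box$

\medskip
For the two boundaries of Section~\ref{sec:two}, we have $\mj=\{J_1,J_2,J\}$, $C_{J_1}=C_{J_2}=1$ and $A_J=\{\alpha^{(1,2)},\alpha^{(2,1)}\}$. Then
\[
G_J=\begin{pmatrix}1&\rho\\ \rho&1\end{pmatrix},\qquad
B_J=G_J-\begin{pmatrix}1&\rho\\ \rho&\rho^2\end{pmatrix}-\begin{pmatrix}\rho^2&\rho\\ \rho&1\end{pmatrix}=G_J-G_J^2 .
\]
Hence $C_J=G_J^{-1}-\Id$, which gives \eqref{eq:E2} and \eqref{eq:V2}.

\section{Proof of Optimality}\label{app:opt}

Here we prove Theorem~\ref{thm:opt}, writing $r_j(t)$ for the correlation at separation $t$. On a finite grid, the correlation matrix is a Kronecker product of positive definite matrices. So the $\phi_y$ are linearly independent, and $\Pi\phi_x$ has only one representation as a finite combination of them. It suffices to find a configuration in which $\nu_h$ distinct points have non-zero weight.

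\medskip\noindent\emph{The configuration.}
Label $h(h+1)/2$ of the inputs by the subsets of $H$ of size one or two. Any other inputs are left unconstrained. Fix $\varepsilon\in(0,1)$, and let $d_j$ be the least positive solution of $r_j(d_j)=\varepsilon$. Let $J_a$ consist of the labels containing $a$. The boundary $\mk_a$ fixes input $\{a\}$ at $0$. It fixes input $\{a,b\}$ at $0$ if $a<b$, and at $d_{\{a,b\}}$ if $a>b$. Take $x_j=d_j/2$, and put $\eta_j=r_j(d_j/2)>0$.

From now on, $T$ denotes a sequence without repetitions. The singleton inputs of $x^{K_T}$ reveal which indices occur in $T$, and the pair inputs reveal their order. So the $\nu_h$ points $x^{K_T}$ are distinct. Put $\psi_T=(\prod_{j\in J_T}\eta_j)\,\phi_{x^{K_T}}$ and $\psi_\emptyset=\phi_x$. Lemma~\ref{lem:par} gives
\begin{equation}\label{eq:mtf}
\Pi_a\psi_T=\varepsilon^{q}\,\psi_{T'} .
\end{equation}
Here $T'$ is $T$ with $a$ moved or added to the front, and $q$ is the number of entries that $a$ overtakes, which is all of them if $a\notin T$.

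\medskip\noindent\emph{The weights.}
In the tensor product, $\Pi_a$ is a rank-one projection in each input of $J_a$, and the identity in the others. For $a\ne b$, the sets $J_a$ and $J_b$ share just one input, so $\|\Pi_a\Pi_b\|=\varepsilon$. Define $R:\mh\to\bigoplus_a\mh(\mk_a)$ by $Ru=(\Pi_au)_a$. Then $\|RR^*-\Id\|\le(h-1)\varepsilon$. Take $\varepsilon\le h^{-h-1}/3$. Expanding the inverse in a Neumann series,
\[
\Pi=R^*(RR^*)^{-1}R=\sum_{n\ge1}(-1)^{n-1}\sum_{a_1,\dots,a_n}\Pi_{a_1}\cdots\Pi_{a_n},
\]
where adjacent letters of the word $(a_1,\dots,a_n)$ are distinct.

Apply this to $\phi_x$, and consider the coefficient of $\psi_T$, where $T$ has length $\tau$. By \eqref{eq:mtf}, a word contributes exactly when deleting its repetitions leaves $T$. Adding the $\tau$ indices produces a factor $\varepsilon^{\tau(\tau-1)/2}$ in total, and each repeated letter produces at least one more power of $\varepsilon$. The word $T$ itself thus contributes $\pm\varepsilon^{\tau(\tau-1)/2}$. Every other contributing word is longer, and together they contribute in modulus at most
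\[
\varepsilon^{\tau(\tau-1)/2}\sum_{k\ge1}h^{\tau+k}\varepsilon^k\le\tfrac12\,\varepsilon^{\tau(\tau-1)/2}.
\]
So every coefficient is non-zero. The weights in \eqref{eq:E} and the points $x^{K_T}$ are continuous in $x$, so the conclusion persists in a neighbourhood of $x$. \hfill$\Box$

\medskip
The smallness of $\varepsilon$ is only a convenience. For every $\varepsilon\in(0,1)$, the operator $\sum_a\Pi_a$ is injective on $\mm$. By \eqref{eq:mtf} it acts on the span of the $\psi_T$, $T\ne\emptyset$, through a matrix of polynomials in $\varepsilon$. Theorem~\ref{thm:main} puts $\Pi\phi_x$ in this span, and its image is $\sum_a\psi_{(a)}$. The coefficients are therefore non-zero rational functions of $\varepsilon$, and all but finitely many $\varepsilon\in(0,1)$ will serve.

\section{Proof for Two Oblique Boundaries}\label{app:two}

Here we prove the case $h=2$ of Theorem~\ref{thm:obl}(b). For the Gaussian correlation the $\phi_y$ are linearly independent, so an identity between finite combinations remains true when restricted to any set of points $y$. If the update is finite at $x$, we can write $\Pi\phi_x=\sum_ju_j$, where $u_j$ is a finite combination supported on $\mk_j$. Since $\Pi_i\Pi=\Pi_i$,
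\begin{equation}\label{eq:normal}
\sum_{j\in H}\Pi_iu_j=\Pi_i\phi_x\qquad(i\in H).
\end{equation}

Suppose that $L_1L_2\ne L_2L_1$, and put $M=L_1L_2L_1$. Then
\[
M-M^2=(L_2L_1-M)^\top(L_2L_1-M)\neq0,
\]
so $M$ has an eigenvalue $c^2$ with $0<c<1$. Let $v_1$ be a corresponding unit eigenvector, and put $v_2=L_2v_1/c$. These vectors are linearly independent, with $L_iv_i=v_i$, $L_2v_1=cv_2$ and $L_1v_2=cv_1$. We can choose constants $b_1,b_2$ so that $\xi_i(y)=v_i\cdot y-b_i$ satisfy
\[
\xi_i\circ\pi_i=\xi_i,\qquad\xi_1\circ\pi_2=c\,\xi_2,\qquad\xi_2\circ\pi_1=c\,\xi_1 .
\]
Indeed, the linear parts agree, and matching the constants is a linear system with determinant $\pm(1-c^2)$. It follows that $\xi_1(\pi_1\pi_2y)=c^2\xi_1(y)$ for $y\in\mk_1$.

Exclude the countably many hyperplanes on which $\xi_1(x)=0$, or $c\,\xi_2(x)=c^{2k}\xi_1(x)$ for some integer $k$. Suppose that the update is finite at a remaining point $x$. Eliminating $u_2$ from \eqref{eq:normal} gives
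\[
u_1-\Pi_1\Pi_2u_1=\Pi_1\phi_x-\Pi_1\Pi_2\phi_x .
\]
For each integer $k$, let $u^{(k)}$ be the part of $u_1$ supported on the level set $\xi_1=c^{2k}\xi_1(x)$. The last term above is supported where $\xi_1=c\,\xi_2(x)$, which is none of these level sets. Restricting to them therefore gives
\[
u^{(k)}-\Pi_1\Pi_2u^{(k-1)}=\delta_{k,0}\,\Pi_1\phi_x .
\]
Only finitely many $u^{(k)}$ are non-zero, so $u^{(k)}=0$ for all $k<0$. But then $u^{(k)}=(\Pi_1\Pi_2)^k\Pi_1\phi_x$ for all $k\ge0$, and each of these is non-zero by \eqref{eq:single}. This is a contradiction. \hfill$\Box$

\section{Proof for Multiple Oblique Boundaries}\label{app:top}

Here we prove Proposition~\ref{prop:top}. Suppose that some $c_{ij}\in(0,1)$, and that the update is finite on a set that is not null. We deform the equations \eqref{eq:normal} by a real parameter $s$, show that the deformed system is invertible for every $s$, and obtain a contradiction from its positivity.

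Let $H_0$ index the boundaries of dimension $m$, and put $\mathcal V=\bigoplus_{i\in H_0}\mh(\mk_i)$. For each positive value $c$ taken by the $c_{ij}$, let $W_c$ be the operator on $\mathcal V$ whose $(i,j)$ block is the restriction of $\Pi_i$ to $\mh(\mk_j)$ if $c_{ij}=c$, and zero otherwise. Each $W_c$ is bounded and self-adjoint. Put
\[
W(s)=W_1+\sum_{c<1}c^sW_c\qquad(s\in\real).
\]
Partition $H_0$ into classes $\kappa$ of parallel boundaries. On each class, $W_1$ is the tensor product of an identity operator with a Gaussian correlation matrix of distinct points. So $W_1$ is positive and has a bounded inverse. Define $R_\kappa:\mh\to\mathcal V$ by $(R_\kappa u)_i=\Pi_iu$ for $i\in\kappa$, and zero otherwise. Since $R_\kappa R_\kappa^*$ is the $\kappa$ block of $W_1$, the range of $R_\kappa$ is all of $\bigoplus_{i\in\kappa}\mh(\mk_i)$.

\medskip\noindent\emph{Grading the equations by volume.}
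If $c_{ij}>0$, then $\pi_i$ restricts to an affine bijection $\mk_j\to\mk_i$. Let $\Omega$ be the countable set of affine maps obtained from the $\pi_k$, $k\in H_0$, by composing on the left with finitely many of these bijections and their inverses. Each $g\in\Omega$ maps $\real^p$ onto some $\mk_i$. The kernel of its linear part determines the class $\kappa(g)$ of the starting index $k$. Let $\lambda(g)$ be the product of the non-zero singular values of its linear part. Then $\lambda(\pi_k)=1$, and $\lambda(\pi_i\circ g)=c_{ij}\lambda(g)$ if $g$ maps onto $\mk_j$ and $c_{ij}>0$.

Outside a countable union of proper affine subspaces, $x$ has the following two properties:
\begin{enumerate}
\item[(i)] the points $g(x)$, $g\in\Omega$, are distinct;
\item[(ii)] if $g$ maps onto $\mk_i$, then $g(x)\notin\pi_i(\mk_j)$ whenever $j\notin H_0$ or $c_{ij}=0$.
\end{enumerate}
For (ii), note that $\pi_i(\mk_j)$ then has dimension less than $m$.

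Take such an $x$ at which the update is finite, and fix a class $\kappa$. For $\lambda>0$ and $i\in H_0$, let
\[
\mathcal Y_{i,\lambda}=\{g(x):g\in\Omega,\ g(\real^p)=\mk_i,\ \kappa(g)=\kappa,\ \lambda(g)=\lambda\}.
\]
Let $U_\lambda\in\mathcal V$ have as its $i$th component the part of $u_i$ supported on $\mathcal Y_{i,\lambda}$. Now restrict the $i$th equation of \eqref{eq:normal} to $\mathcal Y_{i,\lambda}$. By (ii), only indices $j\in H_0$ with $c_{ij}>0$ contribute. For these, the preimage of $\mathcal Y_{i,\lambda}$ in $\mk_j$ under $\pi_i$ is exactly $\mathcal Y_{j,\lambda/c_{ij}}$. By (i), $\pi_ix\in\mathcal Y_{i,\lambda}$ exactly when $i\in\kappa$ and $\lambda=1$. Therefore
\begin{equation}\label{eq:graded}
W_1U_\lambda+\sum_{c<1}W_cU_{\lambda/c}=\delta_{\lambda,1}\,R_\kappa\phi_x\qquad(\lambda>0).
\end{equation}

\medskip\noindent\emph{A finite inverse.}
Define bounded operators $X_\lambda$ on $\mathcal V$ by setting $X_\lambda=0$ for $\lambda>1$, and
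\begin{equation}\label{eq:X}
W_1X_\lambda+\sum_{c<1}W_cX_{\lambda/c}=\delta_{\lambda,1}\,\Id .
\end{equation}
There are finitely many values $c<1$, so this determines $X_\lambda$ recursively downwards in $\lambda$. Also $X_\lambda=0$ unless $\lambda$ is a (possibly empty) product of such values, and only finitely many of these products exceed any given positive number.

Only finitely many $U_\lambda$ are non-zero. In particular they vanish for large $\lambda$, so the same recursion applied to \eqref{eq:graded} gives $U_\lambda=X_\lambda R_\kappa\phi_x$. They also vanish for small $\lambda$. Hence $x$ belongs to one of the closed sets
\[
\mathcal S_n=\{z\in\real^p:X_\lambda R_\kappa\phi_z=0\text{ for all $\kappa$ and all }\lambda<1/n\},\qquad n=1,2,\dots.
\]
By our supposition, some $\mathcal S_n$ has positive measure. For the Gaussian correlation, every function $z\mapsto\langle u,\phi_z\rangle$ with $u\in\mh$ is real-analytic \cite{SHS}. If it vanishes on $\mathcal S_n$, it vanishes identically. So the $\phi_z$ with $z\in\mathcal S_n$ span a dense subspace of $\mh$, and $X_\lambda R_\kappa=0$ for all $\kappa$ and all $\lambda<1/n$. The ranges of the $R_\kappa$ span $\mathcal V$, so $X_\lambda=0$ for $\lambda<1/n$.

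Thus $X(s)=\sum_\lambda\lambda^sX_\lambda$ is a finite sum. Multiplying \eqref{eq:X} by $\lambda^s$ and summing gives $W(s)X(s)=\Id$. Being self-adjoint, $W(s)$ is invertible for every real $s$.

\medskip\noindent\emph{Positivity.}
The least point of the spectrum of $W(s)$ is continuous in $s$, and we have just shown that it is never zero. It is positive for large $s$, because $W(s)\to W_1$ in norm. So $W(s)$ is positive for all real $s$.

Now take $i,j$ with $0<c_{ij}<1$, and any $y\in\mk_i$ and $y'\in\mk_j$. Let $U\in\mathcal V$ have $\phi_y$ in position $i$, $-\phi_{y'}$ in position $j$, and zeros elsewhere. Then
\[
\langle W(s)U,U\rangle=2-2\,c_{ij}^{\,s}\,r(y,y'),
\]
which tends to $-\infty$ as $s\to-\infty$. This contradiction completes the proof. \hfill$\Box$

\end{document}
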